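\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bes}{\mathcal{B}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\les}{\lesssim}
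\newcommand{\wei}[1]{\langle #1\rangle}

\title{An exact criterion for stochastic sewing in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A necessary and sufficient condition for the stochastic sewing lemma is given, for every Banach space, every moment $m\in[1,\infty)$ and arbitrary moduli of continuity. It yields the exact range of exponents in the shifted sewing lemma, characterizations of martingale type and superreflexivity, and an endpoint estimate for additive functionals of fractional Brownian motion.
\end{abstract}
\maketitle

\section{Introduction}

Sewing arguments build an additive process out of approximate increments. They go back to Young \cite{You36} and took their abstract form in the work of Lyons \cite{Lyo98}, Gubinelli \cite{Gub04}, and Feyel and de La Pradelle \cite{FP06}. L\^e \cite{Le20} found a probabilistic counterpart, in which martingale cancellation lowers the required regularity from $1+\varepsilon$ to $\frac12+\varepsilon$. The lectures \cite{But25} describe its applications.

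Two extensions of this lemma are our starting point. In \cite{Le23}, the increments take values in a Banach space of martingale type $\p$, and the exponent becomes $\frac1\p+\varepsilon$. In the lemma of Matsuda and Perkowski \cite{MP24}, which builds on that of Gerencs\'er \cite{Ger23}, the values lie in $\R^d$, but conditional expectations may be taken at earlier times. Both results give sufficient conditions. The purpose of this article is to find the condition which is necessary and sufficient, in a setting that contains both.

\smallskip
To be precise, let $V\ne\{0\}$ be a real Banach space and $m\in[1,\infty)$. Given a filtration $(\F_t)_{t\in[0,1]}$, we write $\E_t$ for the conditional expectation given $\F_t$, and $\|\cdot\|_m$ for the norm of $L_m(V)=L^m(\Omega;V)$. A \emph{germ} is a family $(A_{s,t})_{0\le s\le t\le1}$ of $V$-valued random variables such that $A_{s,s}=0$ and $A_{s,t}$ is $\F_t$-measurable. Its defect, and its Riemann sum along a partition $\pi$, are
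\[
 \delta A_{s,u,t}=A_{s,t}-A_{s,u}-A_{u,t},\qquad A^\pi=\sum_{[u,v]\in\pi}A_{u,v}.
\]
We consider germs which satisfy, for all $0\le v\le s<u<t\le1$,
\begin{equation}\label{H}
 \|\delta A_{s,u,t}\|_m\le\varphi(t-s),\qquad
 \|\E_v\delta A_{s,u,t}\|_m\le\psi(t-s,s-v).
\end{equation}

\begin{definition}
A \emph{pair of moduli} $(\varphi,\psi)$ consists of a nondecreasing function $\varphi:(0,1]\to[0,\infty)$ with $\varphi(0+)=0$, and a function $\psi:(0,1]\times[0,1]\to[0,\infty)$ which is nondecreasing in its first variable, nonincreasing in its second, and satisfies $\psi(h,r)\le\varphi(h)$. The pair \emph{sews in $L_m(V)$} if, for every germ satisfying \eqref{H} on any filtered probability space, $A^\pi-A_{0,1}$ converges in $L_m(V)$ as the mesh of the partition $\pi$ of $[0,1]$ tends to $0$.
\end{definition}

The requirement $\psi\le\varphi$ costs nothing, because $\E_v$ is a contraction. Recall that $V$ has \emph{martingale type} $\p\in[1,2]$ if
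\begin{equation}\label{type}
 \Big\|\sum_i d_i\Big\|_\p\le C\Big(\sum_i\|d_i\|_\p^\p\Big)^{1/\p}
\end{equation}
for all finite $V$-valued martingale difference sequences. We put
\[
 \p_V=\sup\{\p: V\text{ has martingale type }\p\},\qquad \q=\min(m,\p_V).
\]
In this language, \cite[Theorem A]{Le23} says, for the control $t-s$, that the moduli $\varphi(h)=h^{1/\p+\varepsilon}$ and $\psi(h,r)=h^{1+\varepsilon}$ sew when $V$ has martingale type $\p$ and $m\ge2$. We replace this hypothesis by the condition
\begin{equation}\label{Dini}\tag{$D_\p$}
 \int_0^1\frac{\varphi(h)}{h^{1+1/\p}}\,dh
 +\int_0^1\!\!\int_h^1\frac{\psi(h,r)}{h^2\,r^{1/\p}}\,dr\,dh<\infty ,
\end{equation}
in which the double integral is omitted when $\p=1$.

\begin{mainthm}\label{thm.A}
Let $V$ be a Banach space, $m\in[1,\infty)$, and let $(\varphi,\psi)$ be a pair of moduli.
\begin{enumerate}[(a)]
\item If $V$ has martingale type $\p\le m$ and \eqref{Dini} holds, then $(\varphi,\psi)$ sews in $L_m(V)$.
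\item If $(D_\q)$ fails, then some germ satisfies \eqref{H} and has dyadic Riemann sums which are unbounded in $L_m(V)$.
\end{enumerate}
Consequently, if $V$ has martingale type $\q$, then $(\varphi,\psi)$ sews in $L_m(V)$ if and only if $(D_\q)$ holds.
\end{mainthm}

The last statement applies whenever $m<\p_V$ or the supremum $\p_V$ is attained. It thus covers Hilbert spaces and the Lebesgue, Sobolev and Besov spaces. It also covers all spaces which are not superreflexive. For those $\q=1$, and conditional expectations give no gain over deterministic sewing.

When $\p_V$ is not attained, $(D_\q)$ need not be sufficient, as we show in Appendix \ref{app}. An exact criterion still exists, and it is expressed through martingales in the dual space. Here is its form when $\psi$ does not depend on the shift. The general case is Theorem \ref{thm.main}.

\begin{mainthm}\label{thm.B}
Let $V$ be any Banach space, $m\in[1,\infty)$, and let $(\varphi,\psi)$ be a pair of moduli with $\psi(h,r)=\psi(h)$. It sews in $L_m(V)$ if and only if $\sum_k2^k\psi(2^{-k})<\infty$ and
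\[
 \sum_{k\ge0}\varphi(2^{-k})\sum_{i=0}^{2^k-1}\big\|N_{(i+1)2^{-k}}-N_{i2^{-k}}\big\|_{m'}<\infty
\]
for every martingale $(N_t)_{t\in[0,1]}$ in $L_{m'}(V^*)$, on any filtered probability space.
\end{mainthm}

These theorems are new already for power moduli and $V=\R^d$. Let $m\ge2$ and $\frac12<\beta_2\le1$. Suppose that $\delta A_{s,u,t}$ is of order $(t-s)^{\beta_2}$ and $\E_v\delta A_{s,u,t}$ is of order $(s-v)^{-\alpha}(t-s)^{\beta_1}$. Convergence is proved in \cite[Theorem 1.1]{MP24} for $\beta_1>\max(1,\alpha+\frac12)$. Corollary \ref{cor.power} shows that the exact range is
\[
 \beta_1>\max\big(1,\ \beta_2+2\alpha(1-\beta_2)\big),
\]
which is strictly larger when $\alpha>\frac12$. The two thresholds agree at $\beta_2=\frac12$, where the optimality example of \cite{MP24} lies. The same corollary gives the exact range in every Banach space; an extension to Banach spaces was suggested in \cite{MP24}. Corollary \ref{cor.geom} shows that the sewing lemma characterizes martingale type. Corollary \ref{cor.control} restores the controls and conditional norms of \cite[Theorem 3.1]{Le23}, and contains that theorem as a special case.

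Dini conditions have appeared in sewing before: in \cite{FPM08} for deterministic germs, and in \cite{CHZ26} for real valued random germs with logarithmic moduli. When $\psi$ does not depend on $r$, Theorem \ref{thm.A}(a) can also be obtained by adapting the dyadic proof in \cite{Le23}. The main contributions here are the converse, the exact dependence on the shift, and the criterion for arbitrary spaces. The weight $r^{-1/\p}$ parallels the mixingale and Maxwell--Woodroofe conditions for dependent sequences \cite{McL75,PU05,Cun17}. Our criteria concern convergence in $L_m$, and we do not treat discontinuous controls \cite{AP24} or random ones.

The proof pairs the Riemann sums with a martingale in $V^*$, in the spirit of Pisier's duality between martingale type and cotype \cite{Pis75}. The pairing is bounded by dyadic variations of this martingale. Conversely, a martingale whose variations are too large produces a divergent germ.

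\smallskip
As an application, we reach the endpoint of the range of spatial regularity obtained in \cite{Le23} for the functionals $\int_0^1f_r(B_r+\cdot)\,dr$ of a fractional Brownian motion, for the Besov indices specified in Theorem \ref{thm.fbm}.

\smallskip
Section \ref{sec.mart} develops the facts on martingales that we need. Section \ref{sec.sew} states and proves the criterion and its consequences. Section \ref{sec.fbm} contains the application, and Appendix \ref{app} the example mentioned above.

\smallskip
Finally, some notation. Random variables are strongly measurable, and $m'$ is the conjugate exponent of $m$. We write $\|Y|\G\|_m=\E(|Y|^m|\G)^{1/m}$. The mesh of $\pi$ is $|\pi|$, and $\pi_k$ is the uniform partition of $[0,1]$ with mesh $2^{-k}$. The set of closed intervals of $\pi_k$ is $\D_k$, and $\D_k^+=\D_k\cup\{[-2^{-k},0]\}$. The endpoints of an interval $J$ are $J_-<J_+$. We abbreviate $\varphi_k=\varphi(2^{-k})$, and adopt the convention that $\E_t=0$ for $t<0$. The symbol $\les$ hides a constant which depends only on the fixed parameters.

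\section{Vector valued martingales}\label{sec.mart}

A \emph{test martingale} is a process $N_t=\E_t\xi$, $t\le1$, where $\xi\in L_{m'}(V^*)$ is $\F_1$-measurable and the filtered probability space is arbitrary. Thus $N_t=0$ for $t<0$. The class of test martingales with $\|N_1\|_{m'}\le1$ is denoted by $\N$. We set
\[
 N_J=N_{J_+}-N_{J_-},\qquad v_k(N)=\sum_{J\in\D_k^+}\|N_J\|_{m'}.
\]
The sequence $v_k(N)$ is nondecreasing and lies between $\|N_1\|_{m'}$ and $2^{k+2}\|N_1\|_{m'}$. Since conditional expectations are contractions,
\begin{equation}\label{mono}
 \|N_b-N_a\|_{m'}\le\|N_c-N_a\|_{m'},\quad \|N_c-N_b\|_{m'}\le2\|N_c-N_a\|_{m'}\qquad(a\le b\le c).
\end{equation}

Each of the spaces $L_m(V)$ and $L_{m'}(V^*)$ is norming for the other \cite[Proposition 1.3.1]{HNVW}. Given $J\in\D_k^+$, we can therefore pick an $\F_{J_+}$-measurable $y$ with $\|y\|_m\le1$ and $\E\wei{N_J,y}\ge\frac12\|N_J\|_{m'}$. Then $d_J=\frac12(y-\E_{J_-}y)$ is $\F_{J_+}$-measurable and
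\begin{equation}\label{norming}
 \E_{J_-}d_J=0,\qquad\|d_J\|_m\le1,\qquad\E\wei{N_1,d_J}\ge\tfrac14\|N_J\|_{m'}.
\end{equation}

Test martingales can be mixed. Take countably many $N^i\in\N$ and weights $p_i>0$ with sum $1$. Give the disjoint union of their probability spaces the mixture measure, and let a set belong to $\F_t$ if each of its traces does. The process $N$ which equals $N^i$ on the $i$-th space belongs to $\N$, and
\begin{equation}\label{mix}
 \|N_J\|_{m'}\ge p_i^{1/m'}\|N^i_J\|_{m'}\qquad\text{for all }i\text{ and }J.
\end{equation}

\begin{lemma}\label{lem.tail}
Let $T_k(N)=\sum_{j\le k}a_{k,j}v_j(N)$ with $a_{k,j}\ge0$, and let $S_K=\sup_{N\in\N}\sum_{k\ge K}T_k(N)$. If $\sum_kT_k(N)<\infty$ for every test martingale, then $S_0<\infty$ and $S_K\to0$.
\end{lemma}

\begin{proof}
If $S_0=\infty$, choose $N^i\in\N$ with $\sum_kT_k(N^i)\ge4^i$ for $i\ge1$. By \eqref{mix}, their mixture with weights $2^{-i}$ has $\sum_kT_k(N)\ge2^i$ for all $i$, a contradiction.

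If $S_K>\eta>0$ for all $K$, there are disjoint finite sets $B_i$ of integers and $N^i\in\N$ with $\sum_{k\in B_i}T_k(N^i)\ge\eta$. Mixing the first $n$ of them with equal weights gives $S_0\ge n\cdot n^{-1/m'}\eta=n^{1/m}\eta$. This is false for large $n$.
\end{proof}

\begin{lemma}\label{lem.growth}
For every $N\in\N$ with $N_0=0$, there is $N'\in\N$ with $N'_0=0$ and $\sum_{k\le j}v_k(N)\les v_j(N')$ for all $j\ge0$.
\end{lemma}

\begin{proof}
For $l\ge0$ and $0\le i<2^l$, let $N^{l,i}$ be obtained from $N$ and its filtration by the time change $t\mapsto\min(\max(2^lt-i,0),1)$. It runs through the whole of $N$ during the $i$-th interval of $\D_l$. Let $N'$ be the mixture of all $N^{l,i}$ with weights $c\,2^{-l(1+1/m)}$, where $c$ normalizes their sum. Applying \eqref{mix} on each interval of $\D_l$, we get
\[
 v_{k+l}(N')\ge2^l\big(c\,2^{-l(1+1/m)}\big)^{1/m'}v_k(N)=c^{1/m'}2^{l/m^2}v_k(N).
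\]
Take $l=j-k$ and sum the resulting bounds on $v_k(N)$.
\end{proof}

We now relate $v_k$ to the geometry of $V$. If $V$ has martingale type $\p>1$, then for every $m\in(1,\infty)$,
\begin{equation}\label{typem}
 \Big\|\sum_id_i\Big\|_m\les\Big\|\Big(\sum_i|d_i|^\p\Big)^{1/\p}\Big\|_m ,
\end{equation}
see \cite[Proposition 3.5.27]{HNVW}. In particular, $V$ has every smaller martingale type. We also use the following result.

\begin{proposition}[Pisier]\label{prop.pisier}
Let $r\in(1,2]$. Suppose that $\E|d_1+\dots+d_n|\le Cn^{1/r}$ for all $n$ and all $V$-valued martingale difference sequences with $|d_i|\le1$ a.s. Then $V$ has martingale type $\p$ for every $\p\in[1,r)$. Moreover, $\p_V>1$ if and only if $V$ is superreflexive.
\end{proposition}

This is proved in \cite[Section 3]{Pis75}, with second moments in the hypothesis. The two hypotheses are equivalent by the John--Nirenberg inequality; see also \cite[Section 3]{RS17} for first moments.

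Let $\tau(n)$ be the supremum of $\|d_1+\dots+d_n\|_m$ over all $V$-valued martingale difference sequences with $\|d_i\|_m\le1$. It is nondecreasing, and grouping the differences into blocks shows that $\tau(nl)\le\tau(n)\tau(l)$.

\begin{lemma}\label{lem.tau}
The following statements hold.
\begin{enumerate}[(a)]
\item $\tau(2^k)\le\sup_{N\in\N}v_k(N)\le1+4\tau(2^k)$.
\item If $V$ has martingale type $\p\le m$, then $\tau(n)\les n^{1/\p}$.
\item $\tau(n)\ge n^{1/\q}$ for all $n$.
\item For every $K\ge1$ there is $N\in\N$ with $v_j(N)\ge\frac14 2^{j/\q}$ for all $j\le K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The upper bound follows by summing \eqref{norming} over $\D_k$. For the lower bound, let $d_1,\dots,d_{2^n}$ be differences for a filtration $(\G_i)$, with $\|d_i\|_m\le1$, and put $\F_t=\G_{\lfloor2^nt\rfloor}$. For $j\le n$ and $J\in\D_j$, let $e_J$ be the sum of the $d_i$ with $i2^{-n}\in(J_-,J_+]$. Every test martingale for $(\F_t)$ satisfies
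\begin{equation}\label{blocks}
 \E\Big\langle N_1,\sum_id_i\Big\rangle=\sum_{J\in\D_j}\E\wei{N_J,e_J}\le\tau(2^{n-j})\,v_j(N).
\end{equation}
Take $j=n=k$.

(b) This is trivial for $\p=1$. Otherwise, apply \eqref{typem} and Minkowski's inequality.

(c) Let $x\in V$ be a unit vector and let $\epsilon_i$ be independent signs. Let $U$ be uniform on $\{1,\dots,n\}$, independent of the signs and known at time $0$. The differences $n^{1/m}\epsilon_i\1_{\{U=i\}}x$ give $\tau(n)\ge n^{1/m}$. Suppose that $\tau(n_0)<n_0^{1/\p_V}$ for some $n_0$. By submultiplicativity, $\tau(n)\les n^\beta$ for some $\beta<1/\p_V$. The differences $\epsilon_ix$ show that $\beta\ge\frac12$. Proposition \ref{prop.pisier} with $r=1/\beta$ then contradicts the definition of $\p_V$.

(d) By (c), $g(n)=2^{-n/\q}\tau(2^n)\ge1$. There is $n\ge K$ such that $g(n)\ge\frac12g(n-j)$ for all $0\le j\le K$. Indeed, otherwise iteration would give $g(n)\le2^{-\lfloor n/K\rfloor}\max_{i<K}g(i)$, which tends to $0$. For this $n$, choose the differences and $N\in\N$ so that the left side of \eqref{blocks} is at least $\frac12\tau(2^n)$. Then for $j\le K$,
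\[
 v_j(N)\ge\frac{\tau(2^n)}{2\tau(2^{n-j})}=2^{j/\q}\frac{g(n)}{2g(n-j)}\ge\frac14 2^{j/\q}.\qedhere
\]
\end{proof}

\section{The sewing criterion in Banach spaces}\label{sec.sew}

\subsection{The results}

Given a pair of moduli and $k\ge0$, define the nondecreasing finite sequence
\[
 \Phi_{k,0}=0,\qquad\Phi_{k,j}=\psi(2^{-k},2^{-j})\quad(1\le j\le k),\qquad\Phi_{k,k+1}=\varphi_k ,
\]
and its increments $c_{k,j}=\Phi_{k,j+1}-\Phi_{k,j}\ge0$. We put
\begin{equation}\label{defT}
 T_k(N)=\sum_{j=0}^k2^{k-j}c_{k,j}\,v_j(N),\qquad S_K=\sup_{N\in\N}\sum_{k\ge K}T_k(N).
\end{equation}

\begin{theorem}[Sewing criterion]\label{thm.main}
For any Banach space $V$, any $m\in[1,\infty)$ and any pair of moduli, the following are equivalent.
\begin{enumerate}[(i)]
\item $(\varphi,\psi)$ sews in $L_m(V)$.
\item $\sup_K\|A^{\pi_K}-A_{0,1}\|_m<\infty$ for every germ satisfying \eqref{H}.
\item $\sum_kT_k(N)<\infty$ for every test martingale $N$.
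\end{enumerate}
In this case $S_0<\infty$ and $S_K\to0$. Moreover, for each germ satisfying \eqref{H} there is an adapted process $\A$ with $\A_0=0$ such that, for every partition $\pi$ of any $[s,t]\subset[0,1]$ and every $K\ge0$,
\begin{equation}\label{rate}
 \|\A_t-\A_s-A^\pi\|_m\le2(2^K-1)\varphi(|\pi|)+32S_K .
\end{equation}
\end{theorem}

Controls and conditional norms can be recovered from the unconditional estimate. A \emph{control} is a continuous function $w\ge0$ with $w(s,u)+w(u,t)\le w(s,t)$, and $|\pi|_w=\max_{[u,v]\in\pi}w(u,v)$.

\begin{corollary}[Controls and conditional norms]\label{cor.control}
Let $V$ have martingale type $\p$, let $\p\le m\le n\le\infty$ with $m<\infty$, and let $w$ be a control. Let $\varphi,\psi:[0,\infty)\to[0,\infty)$ be continuous and nondecreasing, and suppose that
\[
 \hat\varphi(a)=\sum_{k\ge0}2^{k/\p}\varphi(2^{-k}a),\qquad\hat\psi(a)=\sum_{k\ge0}2^k\psi(2^{-k}a)
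\]
are finite for all $a\ge0$. Let $A$ be a germ with integrable defect such that
\[
 \|\E_s\delta A_{s,u,t}\|_n\le\psi(w(s,t)),\qquad
 \big\|\|\delta A_{s,u,t}-\E_s\delta A_{s,u,t}|\F_s\|_m\big\|_n\le\varphi(w(s,t)).
\]
Then there is an adapted process $\A$ such that $A^\pi-(\A_t-\A_s)\to0$ in $L_m(V)$ along partitions of $[s,t]$ with $|\pi|_w\to0$, and
\begin{align}
 \|\E_s(\A_t-\A_s-A_{s,t})\|_n&\le2\hat\psi(w(s,t)),\label{c1}\\
 \big\|\|\A_t-\A_s-A_{s,t}|\F_s\|_m\big\|_n&\les\hat\psi(w(s,t))+\hat\varphi(w(s,t)).\label{c2}
\end{align}
\end{corollary}

The choice $\psi(a)=\Gamma_1a^{1+\varepsilon_1}$, $\varphi(a)=\Gamma_2a^{1/\p+\varepsilon_2}$ gives \cite[Theorem 3.1]{Le23}. For power moduli, the criterion is explicit in every space, whether or not $\p_V$ is attained.

\begin{corollary}[Exact range of exponents]\label{cor.power}
Let $V$ be any Banach space, $m\in[1,\infty)$, $\alpha,M\ge0$ and $\beta_1,\beta_2>0$. Consider the germs such that
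\[
 \|\delta A_{s,u,t}\|_m\le C(t-s)^{\beta_2},\qquad\|\E_v\delta A_{s,u,t}\|_m\le C(s-v)^{-\alpha}(t-s)^{\beta_1}
\]
for some $C$, where the second bound is required only for $v<s$ with $s-v\ge M(t-s)$. The sums $A^\pi-A_{0,1}$ converge in $L_m(V)$ for all these germs if and only if either $\beta_2>1$, or
\begin{equation}\label{range}
 \frac1\q<\beta_2\le1\quad\text{and}\quad\beta_1>\max\big(1,\ \beta_2+\alpha\,\q'(1-\beta_2)\big).
\end{equation}
\end{corollary}

The next result says that the geometric hypothesis in \cite{Le23} belongs to the problem and not to the method.

\begin{corollary}[Geometry from sewing]\label{cor.geom}
Let $V$ be a Banach space.
\begin{enumerate}[(a)]
\item Let $m>1$. The moduli $\varphi(h)=h$, $\psi=0$ sew in $L_m(V)$ if and only if $V$ is superreflexive.
\item Let $\p\in(1,2]$. The space $V$ has martingale type $\p$ if and only if every pair of moduli $(\varphi,0)$ satisfying \eqref{Dini} sews in $L_\p(V)$.
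\end{enumerate}
\end{corollary}

\subsection{Proofs}

We identify a partition with its set of points. The first lemma is a variant of Yaskov's allocation argument \cite{Yas18}, which is also used in \cite{Le20,Le23}.

\begin{lemma}\label{lem.alloc}
Let $\pi\subset\pi'$ be partitions of a subinterval of $[0,1]$. Then
\[
 A^\pi-A^{\pi'}=\sum_{k\ge0}\sum_{I\in\D_k}R_I ,
\]
where only finitely many terms are nonzero and each $R_I$ is a sum of at most two defects $\delta A_{s,u,t}$. In each of these, $s<u<t$ belong to $\pi'$, and $[s,t]$ is contained both in $I$ and in an interval of $\pi$.
\end{lemma}

\begin{proof}
For $I\in\D_k$, let $P_I$ be the set of points of $\pi'$ in $[I_-,I_+)$, or in $I$ if $I_+=1$. Let $\rho_k$ consist of $\pi$ together with the smallest and the largest point of each nonempty $P_I$, $I\in\D_k$. Then $\rho_0=\pi$, $\rho_k\subset\rho_{k+1}$, and $\rho_k=\pi'$ for large $k$.

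A point of $P_I$ in $\rho_{k+1}\setminus\rho_k$ is either the largest point of $P_I$ in the left half of $I$ or the smallest in the right half. So there are at most two such points, and they lie strictly between $\min P_I$ and $\max P_I$, which belong to $\rho_k$. Insert them one at a time. Inserting $u$ between consecutive points $s<t$ subtracts $\delta A_{s,u,t}$ from the Riemann sum, and $[s,t]$ has the stated properties.
\end{proof}

\begin{lemma}\label{lem.pair}
Let $k\ge0$. For each $I\in\D_k$, let $X_I$ be either $0$ or a defect $\delta A_{s,u,t}$ with $[s,t]\subset I$ for which \eqref{H} holds. Then every test martingale for the same filtration satisfies
\[
 \sum_{I\in\D_k}|\E\wei{N_1,X_I}|\le16\,T_k(N).
\]
\end{lemma}

\begin{proof}
Fix $I$ and write $X=X_I$. For $0\le j\le k$, let $I^j\in\D_j$ be the interval containing $I$, and let $r_j=I^j_--2^{-j}$. Put $r_{k+1}=I_+$. Then $-1=r_0<r_1<\dots<r_{k+1}$, and $I_--r_j\ge2^{-j}$ for $j\le k$. Hence \eqref{H} gives
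\[
 \|\E_{r_j}X\|_m\le\Phi_{k,j}\quad(0\le j\le k+1),\qquad\E_{r_{k+1}}X=X .
\]
Set $n_j=\|N_{I_+}-N_{r_j}\|_{m'}$, so that $n_{k+1}=0$. For $\lambda>0$ let $j(\lambda)=\max\{j:\Phi_{k,j}\le\lambda\}$, and for $i\in\mathbb Z$ let $b_i=r_{j(2^i)}$. We have $\E_{b_i}X=X$ for large $i$, and $\E_{b_i}X=0$ for large $-i$. Telescoping and \eqref{mono} yield
\[
 |\E\wei{N_1,X}|=\Big|\sum_i\E\wei{N_{b_{i+1}}-N_{b_i},\E_{b_{i+1}}X}\Big|\le\sum_i2^{i+1}n_{j(2^i)} .
\]
By \eqref{mono} again, $n_{j(2^i)}\le2n_{j(\lambda)}$ for $\lambda\in[2^{i-1},2^i]$. Therefore
\[
 |\E\wei{N_1,X}|\le8\int_0^\infty n_{j(\lambda)}\,d\lambda=8\sum_{j=0}^kc_{k,j}n_j .
\]
Finally, \eqref{mono} gives $n_j\le\|N_{I^j}\|_{m'}+\|N_{I^j-2^{-j}}\|_{m'}$. Each interval of $\D_j$ contains $2^{k-j}$ intervals of $\D_k$, so the sum of $n_j$ over $I\in\D_k$ is at most $2\cdot2^{k-j}v_j(N)$.
\end{proof}

\begin{lemma}\label{lem.core}
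Let $\pi\subset\pi'$ be partitions of a subinterval of $[0,1]$, and suppose that \eqref{H} holds whenever $s,u,t\in\pi'$. Let $\eta$ bound $\|\delta A_{s,u,t}\|_m$ for those triples of $\pi'$ which lie in a single interval of $\pi$. Then for every $K\ge0$,
\[
 \|A^\pi-A^{\pi'}\|_m\le2(2^K-1)\eta+32S_K .
\]
\end{lemma}

\begin{proof}
Use Lemma \ref{lem.alloc}. The levels $k<K$ contain at most $2(2^K-1)$ defects, each of norm at most $\eta$. By Lemma \ref{lem.pair}, the pairing of the remaining levels with $N_1$ is at most $32\sum_{k\ge K}T_k(N)$. Take the supremum over $N\in\N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Clearly (i) implies (ii). Step 1 shows that (iii) implies (i) and the remaining assertions. Steps 2--4 show that (ii) implies (iii).

\emph{Step 1: convergence.} Assume (iii). By Lemma \ref{lem.tail}, $S_0<\infty$ and $S_K\to0$. Compare two partitions of $[s,t]$ with their union, using Lemma \ref{lem.core} with $\eta$ equal to the value of $\varphi$ at the mesh. Letting first the meshes tend to $0$ and then $K\to\infty$, we find that $A^\pi-A_{s,t}$ is Cauchy in $L_m(V)$. Let $\A_t$ be the limit of $A^\pi$ over partitions of $[0,t]$; it can be chosen $\F_t$-measurable. Concatenating partitions shows that the limit over partitions of $[s,t]$ is $\A_t-\A_s$. Letting $|\pi'|\to0$ in Lemma \ref{lem.core} gives \eqref{rate}.

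\emph{Step 2: a family of germs.} Assume that $\sum_kT_k(N)=\infty$ for some test martingale $N$. Since $c_{k,k}\le\varphi_k$, at least one of the series
\begin{equation}\label{two}
 \sum_k\varphi_kv_k(N),\qquad\sum_k\sum_{j<k}2^{k-j}c_{k,j}v_j(N)
\end{equation}
diverges. In either case we will choose adapted processes $Y^k$, $k\ge0$, write $Y^k_{s,t}=Y^k_t-Y^k_s$, and define a germ by the finite sums
\[
 A_{s,t}=\sum_{k:\,t-s\le2^{-k}}Y^k_{s,t}\qquad(s<t).
\]
Then $A^{\pi_K}=\sum_{k\le K}Y^k_{0,1}$, and for $s<u<t$,
\begin{equation}\label{defect}
 \delta A_{s,u,t}=-\sum_{k:\,u-s\le2^{-k}<t-s}Y^k_{s,u}\;-\sum_{k:\,t-u\le2^{-k}<t-s}Y^k_{u,t}.
\end{equation}
To contradict (ii), it suffices that a constant multiple of $A$ satisfies \eqref{H} and that $\sum_k\E\wei{N'_1,Y^k_{0,1}}=\infty$ for some test martingale $N'$.

\emph{Step 3: the first series in \eqref{two} diverges.} We may assume that $N_0=0$. Indeed, if $\sum_k\varphi_k<\infty$, we replace $N_t$ by $N_t-N_0$ for $t\ge0$, which lowers each $v_k$ by $\|N_0\|_{m'}$. If $\sum_k\varphi_k=\infty$, any nonzero test martingale starting from $0$ will do. Normalize $N$ and let $N'$ be given by Lemma \ref{lem.growth}. With $b_k=\varphi_k-\varphi_{k+1}\ge0$ we have $\varphi_k=\sum_{j\ge k}b_j$, so
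\[
 \infty=\sum_k\varphi_kv_k(N)=\sum_jb_j\sum_{k\le j}v_k(N)\les\sum_jb_jv_j(N').
\]
Let $d_J$ be as in \eqref{norming} for $N'$, and define the martingales
\[
 Y^k_t=b_k\sum_{J\in\D_k}\E_td_J .
\]
We have $(\E_u-\E_s)d_J=0$ unless $(s,u)$ meets the interior of $J$. If $u-s\le2^{-k}$, this happens for at most two $J\in\D_k$, and so $\|Y^k_{s,u}\|_m\le4b_k$. By \eqref{defect},
\[
 \|\delta A_{s,u,t}\|_m\le8\sum_{k:\,2^{-k}<t-s}b_k\le8\varphi(t-s),\qquad\E_s\delta A_{s,u,t}=0 .
\]
Thus $A/8$ satisfies \eqref{H}. Since $N'_0=0$, \eqref{norming} gives $\E\wei{N'_1,Y^k_{0,1}}\ge\frac14b_kv_k(N')$, and these terms have infinite sum.

\emph{Step 4: the second series in \eqref{two} diverges.} Let $N'$ be obtained from $N$ and its filtration by the time change $t\mapsto\min(2t,1)$, and let $d_J$ be as in \eqref{norming} for $N'$. For $l\ge1$ and $r\in[0,1)$, let $J_l(r)$ be the interval $J\in\D_l^+$ with $J_+\le r<J_++2^{-l}$. As $r$ varies, $J_l(r)$ runs through all of $\D_l^+$ except the last interval, on which $N'$ is constant. Hence
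\begin{equation}\label{avg}
 \int_0^1\E\wei{N'_1,d_{J_l(r)}}\,dr\ge2^{-l-2}v_l(N')=2^{-l-2}v_{l-1}(N).
\end{equation}
Define the adapted processes
\[
 Z^k_r=2^k\sum_{j<k}c_{k,j}\,d_{J_{j+2}(r)},\qquad Y^k_t=\int_0^tZ^k_r\,dr .
\]
We have $\|Z^k_r\|_m\le2^k\Phi_{k,k}\le2^k\varphi_k$. Let $0\le v\le r$. If $r-v\ge2^{-j-1}$, then $v$ lies to the left of $J_{j+2}(r)$, so that $\E_vd_{J_{j+2}(r)}=0$. Consequently,
\[
 \|\E_vZ^k_r\|_m\le2^k\sum_{j<k:\ 2^{-j-1}>r-v}c_{k,j}\le2^k\psi(2^{-k},r-v).
\]
The last inequality holds because the sum, if nonempty, telescopes to $\psi(2^{-k},2^{-j-1})$ for its largest index $j$.

In \eqref{defect}, only indices with $2^{-k}<t-s$ and times $r\ge s$ occur. For these, and for $v\le s$, monotonicity gives $\|Z^k_r\|_m\le2^k\varphi(t-s)$ and $\|\E_vZ^k_r\|_m\le2^k\psi(t-s,s-v)$. Since $\sum_{k:\,h\le2^{-k}}2^kh\le2$ for every $h>0$, the germ $A/4$ satisfies \eqref{H}. Finally, \eqref{avg} and $v_{j+1}\ge v_j$ give
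\[
 \E\wei{N'_1,Y^k_{0,1}}\ge\frac1{16}\sum_{j<k}2^{k-j}c_{k,j}v_j(N),
\]
and these terms have infinite sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.A}]
Let $W_\p=\sum_k\sum_{j\le k}2^{k-j}c_{k,j}2^{j/\p}$. Summation by parts in $j$ gives
\begin{equation}\label{W}
 W_\p=\sum_{k\ge0}2^{k/\p}\varphi_k+(2^{1-1/\p}-1)\sum_{k\ge1}\sum_{j=1}^k2^{k-j+j/\p}\psi(2^{-k},2^{-j}),
\end{equation}
with the double sum absent if $\p=1$. By monotonicity, these sums can be compared with the integrals in \eqref{Dini} on dyadic intervals and rectangles. The terms with $|j-k|\le1$ which arise in the comparison are dominated by the first sum, because $\psi\le\varphi$. Thus $W_\p<\infty$ is equivalent to \eqref{Dini}.

Under the hypotheses of (a), Lemma \ref{lem.tau}(a),(b) gives $S_0\les W_\p<\infty$. In any space, Lemma \ref{lem.tau}(d) with $K\to\infty$ gives $S_0\ge\frac14W_\q$. Both claims now follow from Theorem \ref{thm.main}.
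\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.B}]
When $\psi$ does not depend on $r$, we have for $k\ge1$
\begin{equation}\label{Tclassic}
 T_k(N)=2^k\psi(2^{-k})v_0(N)+\big(\varphi_k-\psi(2^{-k})\big)v_k(N).
\end{equation}
Since $v_k(N)\le2^{k+2}\|N_1\|_{m'}$, condition (iii) of Theorem \ref{thm.main} says that $\sum_k2^k\psi(2^{-k})<\infty$ and $\sum_k\varphi_kv_k(N)<\infty$ for all $N$. The term $\|N_0\|_{m'}$ can be dropped from $v_k(N)$, because any martingale with $N_1\ne N_0$ already forces $\sum_k\varphi_k<\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.control}]
The hypotheses imply that $\varphi(0)=\psi(0)=0$, and $\hat\varphi,\hat\psi$ are continuous by dominated convergence. Let $\pi\subset\pi'=\{t_0<\dots<t_L\}$ be partitions of $[s,t]$. Fix $a>w(s,t)$ and put
\[
 x_i=\frac1a\Big(w(s,t_i)+\frac iL\big(a-w(s,t)\big)\Big).
\]
Then $0=x_0<\dots<x_L=1$, and $w(t_i,t_l)\le a(x_l-x_i)$ for $i\le l$. Relabel the time $t_i$ as $x_i$, and use the $\sigma$-field $\F_{t_i}$ on $[x_i,x_{i+1})$.

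Let $g$ be a bounded, real, $\F_s$-measurable variable with $\|g\|_\ell\le1$, where $\frac1\ell=\frac1m-\frac1n$. By conditioning and H\"older's inequality, the relabelled germ $gA$ satisfies \eqref{H} on $\pi'$ with the moduli $h\mapsto(\varphi+\psi)(ah)$ and $(h,r)\mapsto\psi(ah)$. For these moduli, \eqref{Tclassic} and Lemma \ref{lem.tau} give
\[
 S_K\les\sum_{k\ge K}\Big(2^k\psi(2^{-k}a)+2^{k/\p}\varphi(2^{-k}a)\Big),
\]
and the right side does not depend on $\pi'$ or $g$.

Lemma \ref{lem.core} with $g=1$ and $\eta=(\varphi+\psi)(|\pi|_w)$ now gives the convergence, as in Step 1 above. With $\pi=\{s,t\}$ and $K=0$, it gives
\[
 \|g(\A_t-\A_s-A_{s,t})\|_m\les\hat\psi(a)+\hat\varphi(a)
\]
in the limit $|\pi'|_w\to0$. Taking the supremum over $g$ and letting $a\downarrow w(s,t)$ proves \eqref{c2}. Lastly, Lemma \ref{lem.alloc} and the triangle inequality give $\|\E_s(A^{\pi'}-A_{s,t})\|_n\le2\hat\psi(a)$. Fatou's lemma then yields \eqref{c1}.
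\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.power}]
Up to a constant factor, the hypotheses are \eqref{H} with $\varphi(h)=h^{\beta_2}$ and
\[
 \psi(h,r)=\begin{cases}\min(h^{\beta_2},h^{\beta_1}r^{-\alpha})&\text{if }r\ge Mh\text{ and }r>0,\\ h^{\beta_2}&\text{otherwise.}\end{cases}
\]
If $\beta_2>1$, apply Theorem \ref{thm.A}(a) with $\p=1$. Let $\beta_2\le1$, so that $(D_1)$ fails, and let $\p>1$. The first sum in \eqref{W} is finite exactly when $\beta_2>1/\p$. In the double sum, the terms with $2^{-j}<M2^{-k}$ are dominated by the first sum, so we may use the formula with the minimum for all terms. These terms are then
\[
 2^{-k(e(j/k)-1)},\qquad\text{where}\quad e(x)=\max(\beta_2,\beta_1-\alpha x)+x/\p' .
\]
As $e$ is Lipschitz, their sum is finite if and only if $e>1$ on $[0,1]$. Put $x_0=\p'(1-\beta_2)$, which lies in $[0,1)$ when $\beta_2>1/\p$. The inequality $\beta_2+x/\p'>1$ holds exactly for $x>x_0$. So $e>1$ on $[0,1]$ if and only if $\beta_1-\alpha x+x/\p'>1$ at both $x=0$ and $x=x_0$.

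Hence \eqref{Dini} is equivalent to \eqref{range} with $\p$ in place of $\q$. Necessity follows from Theorem \ref{thm.A}(b). If \eqref{range} holds, it persists when $\q$ is replaced by a slightly smaller $\p$. The space $V$ has martingale type $\p$, and Theorem \ref{thm.A}(a) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.geom}]
(a) These moduli satisfy \eqref{Dini} exactly when $\p>1$. Apply Theorem \ref{thm.A} and Proposition \ref{prop.pisier}.

(b) One implication is Theorem \ref{thm.A}(a). For the other, take $m=\p$. We first show that $\tau(n)\les n^{1/\p}$. If not, there are $k_i$, $i\ge1$, with $\tau(2^{k_i})\ge4^i2^{k_i/\p}$. The modulus
\[
 \varphi(h)=\sum_i2^{-i}2^{-k_i/\p}\1_{\{h\ge2^{-k_i}\}}
\]
satisfies \eqref{Dini} with $\psi=0$. By Lemma \ref{lem.tau}(a), $S_0\ge\varphi_{k_i}\tau(2^{k_i})\ge2^i$ for all $i$. This contradicts Theorem \ref{thm.main}.

Now let $d_1,\dots,d_n$ be martingale differences in $L_\p(V)$ for a filtration $(\G_i)$. Given $\varepsilon>0$, put $L_i=1+\lfloor\|d_i\|_\p^\p/\varepsilon\rfloor$. On an enlarged space, take independent variables $U_i$, uniform on $\{1,\dots,L_i\}$ and independent of $\G_n$. Let $\G_{i,l}$ be generated by $\G_{i-1}$, all the $U$'s, and the sets $G\cap\{U_i\le l\}$ with $G\in\G_i$. In lexicographic order, the variables $d_i\1_{\{U_i=l\}}$ are martingale differences for $(\G_{i,l})$, each of norm at most $\varepsilon^{1/\p}$. Therefore
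\[
 \Big\|\sum_id_i\Big\|_\p\le\varepsilon^{1/\p}\,\tau\Big(\sum_iL_i\Big)\les\Big(n\varepsilon+\sum_i\|d_i\|_\p^\p\Big)^{1/\p}.
\]
Letting $\varepsilon\to0$ gives \eqref{type}.
\end{proof}

\section{An endpoint estimate for additive functionals}\label{sec.fbm}

Let $B$ be a fractional Brownian motion in $\R^d$ with Hurst parameter $H\in(0,1)$. We use the filtration of the Wiener process in its Mandelbrot--Van Ness representation. For $s<r$, the variable $B_r-\E_sB_r$ is independent of $\F_s$ and is centred Gaussian with covariance $c_H(r-s)^{2H}\mathrm{Id}$. Let $\Delta_j$, $j\ge-1$, be the Littlewood--Paley blocks and $\bes^\alpha_{p,q}$ the Besov spaces on $\R^d$. For a time dependent distribution $f$, put
\[
 I_j=\int_0^1(\Delta_jf_r)(B_r+\cdot)\,dr .
\]
For smooth $f$, the sum of the $I_j$ is $\int_0^1f_r(B_r+\cdot)\,dr$.

\begin{theorem}\label{thm.fbm}
Let $\alpha\in\R$, $p\in(1,\infty)$ and $1<\theta\le q<\infty$, with $\theta\ne\min(2,p)$. Put
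\[
 \gamma=\frac1H\Big(1-\frac1{\min(2,\theta,p)}\Big).
\]
For every $m\in[1,\infty)$ and $f\in L^\theta([0,1];\bes^\alpha_{p,q})$, the series $\sum_jI_j$ converges in $L_m(\bes^{\alpha+\gamma}_{p,q})$, and its norm is at most a constant multiple of $|f|_{L^\theta\bes^\alpha_{p,q}}$.
\end{theorem}

For these indices, \cite[Section 4]{Le23} obtains every gain of regularity strictly smaller than $\gamma$.

\begin{proof}
We may assume that $m\ge\max(2,q)$. The main point is the estimate
\begin{equation}\label{block}
 \big\||I_j|_{L^p}\big\|_m\les2^{-j\gamma}|\Delta_jf|_{L^\theta L^p},
\end{equation}
which is trivial for $j=-1$. Let $j\ge0$, $g=\Delta_jf$ and $\ell=2^{-j/H}$, and normalize $|g|_{L^\theta L^p}=1$. The space $V=L^p$ has martingale type $\p=\min(2,p)$ \cite[Proposition 3.5.30]{HNVW}. As in \cite{Le23}, consider the germ $A_{s,t}=\E_s\int_s^tg_r(B_r+\cdot)\,dr$, for which $\E_s\delta A_{s,u,t}=0$. The decay of the heat semigroup on an annulus \cite[Lemma 2.4]{BCD11} and H\"older's inequality give, almost surely,
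\[
 |A_{s,t}|_{L^p}\les\int_s^te^{-c((r-s)/\ell)^{2H}}|g_r|_{L^p}\,dr\les\varphi(w(s,t)),
\]
where
\[
 w(s,t)=t-s+\int_s^t|g_r|_{L^p}^\theta\,dr,\qquad\varphi(a)=a^{1/\theta}\min(a,\ell)^{1-1/\theta}.
\]
Corollary \ref{cor.control} applies with $\psi=0$ and $n=m$. We have $w(0,1)=2$ and, because $\theta\ne\p$,
\[
 \hat\varphi(2)\les\ell^{1-1/\theta}\sum_{k:\,2^{-k}\ge\ell}2^{k(1/\p-1/\theta)}+\sum_{k:\,2^{-k}<\ell}2^{-k(1-1/\p)}\les\ell^{1-1/\min(\theta,\p)}=2^{-j\gamma}.
\]
Together with the bound on $A_{0,1}$, this gives $\|\A_1-\A_0\|_m\les2^{-j\gamma}$. On the other hand, $I_j-A^\pi$ is a sum of martingale differences bounded by $2\int_u^v|g_r|_{L^p}\,dr$, $[u,v]\in\pi$. Since $\p>1$, it tends to $0$ with the mesh, by \eqref{typem}. So $\A_1-\A_0=I_j$, and \eqref{block} follows.

The Fourier transform of $I_j$ is supported in the support of the symbol of $\Delta_j$. Hence the $\bes^{\alpha+\gamma}_{p,q}$-norm of any partial sum is bounded by a multiple of the $\ell^q$-norm of the corresponding numbers $2^{j(\alpha+\gamma)}|I_j|_{L^p}$. We apply Minkowski's inequality with $m\ge q$, then \eqref{block}, then Minkowski's inequality with $q\ge\theta$:
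\[
 \Big\|\Big|\sum_jI_j\Big|_{\bes^{\alpha+\gamma}_{p,q}}\Big\|_m\les\Big(\sum_j2^{j\alpha q}|\Delta_jf|_{L^\theta L^p}^q\Big)^{1/q}\le|f|_{L^\theta\bes^\alpha_{p,q}}.
\]
The first inequality, applied to tails, also gives the convergence.
\end{proof}

\appendix
\section{A space whose martingale type is not attained}\label{app}

Let $\psi=0$. By Theorems \ref{thm.A} and \ref{thm.main} and Lemma \ref{lem.tau}, the condition $\sum_k2^{k/\q}\varphi_k<\infty$ is necessary for sewing in every space, and $\sum_k\tau(2^k)\varphi_k<\infty$ is sufficient. Neither of them can replace the criterion of Theorem \ref{thm.B}.

\begin{proposition}
Let $m=2$. There is a Banach space $V$ with $\q=2$ in which the first condition is not sufficient and the second is not necessary.
\end{proposition}

\begin{proof}
For $i\ge1$ put $K_i=4\cdot i!$, $\varepsilon_i=i/K_i$ and $1/p_i=\frac12+\varepsilon_i$. Note that $\varepsilon_lK_i\le1$ for $l>i$. Let $V$ be the $\ell_2$-sum of the spaces $\ell_{p_i}$ of dimension $2^{K_i}$. Multiplying the unit vectors of the $i$-th summand by independent signs shows that
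\begin{equation}\label{tauK}
 \tau(2^{K_i})\ge2^{K_i/p_i}=2^{K_i/2+i}.
\end{equation}

Let $N\in\N$ have components $N^l$, and put $b_l=\|N^l_1\|_2$, so that $\sum_lb_l^2\le1$. We claim that
\[
 \Big(\sum_{J\in\D_k}\|N^l_J\|_2^2\Big)^{1/2}\le\min\big(2^l,\ 2\cdot2^{k\varepsilon_l}\big)\,b_l .
\]
The first bound follows from orthogonality, since the $l$-th norm is $2^l$-equivalent to the Euclidean one. For the second, consider the map $\xi\mapsto((\E_{J_+}-\E_{J_-})\xi)_{J\in\D_k}$ from $L_2(\ell_r)$ to $\ell_r(L_2(\ell_r))$. Its norm is at most $2$ for $r=2$ and $r=\infty$, hence for $r=p_l'$ by complex interpolation. H\"older's inequality in $J$ then gives the claim. By the Cauchy--Schwarz inequality in $J$, we deduce that
\begin{equation}\label{vk}
 v_k(N)\le2^{k/2}\Big(5+\sum_{l\le i}2^lb_l\Big)\qquad(k\le K_i).
\end{equation}
In particular $\tau(2^k)\le2^{k/2+o(k)}$, so $\q=2$ by Lemma \ref{lem.tau}(c).

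Now consider the moduli $\varphi(h)=\sum_ia_i2^{-K_i/2}\1_{\{h\ge2^{-K_i}\}}$. For $a_i=2^{-i/2}$, the first condition holds. But \eqref{tauK} gives $S_0\ge\varphi_{K_i}\tau(2^{K_i})\ge2^{i/2}$ for all $i$, so $(\varphi,0)$ does not sew.

For $a_i=2^{-i}/i$, \eqref{tauK} gives $\sum_k\tau(2^k)\varphi_k\ge\sum_i1/i=\infty$. However, by \eqref{vk},
\[
 \sum_k\varphi_kv_k(N)=\sum_ia_i2^{-K_i/2}\sum_{k\le K_i}v_k(N)\les\sum_i\frac1i\Big(2^{-i}+\sum_{l\le i}2^{l-i}b_l\Big).
\]
This is finite, because $(1/i)$ and the expression in parentheses are both square summable. So $(\varphi,0)$ sews.
\end{proof}

\end{document}
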